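\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Whitney equisingularity with moving Newton boundaries]{Whitney equisingularity of non-degenerate locally tame families with moving Newton boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of Newton polyhedra, for the Whitney equisingularity of a non-degenerate, uniformly locally tame family of possibly non-isolated hypersurface singularities. The Newton boundaries may vary with the parameter. When they do not, we recover a theorem of Eyral and Oka. We also show that no criterion in terms of the Newton polyhedra of the members can exist if the tameness is not uniform.
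\end{abstract}

\maketitle

\section{Introduction}

Let $f=f^1\cdots f^p$ be a product of polynomials in $(t,\z)\in\C\times\C^n$, each vanishing on the $t$-axis, and put $f_t(\z):=f(t,\z)$. The hypersurfaces $V(f_t)$ form a \emph{Whitney equisingular} family if, near the origin, $V(f)$ has a complex analytic Whitney $(b)$-regular stratification in which the $t$-axis is a stratum. We ask when this property can be read from the Newton polyhedra of the factors $f^k_t$.

Brian\c con observed that non-degenerate isolated singularities with a fixed Newton boundary form Whitney equisingular families (see \cite{EO1}). For non-isolated singularities, Oka \cite{O2} obtained the same conclusion under his ``simultaneous IND-condition,'' and Eyral and Oka \cite{EO1} under a simpler condition on the non-compact faces, called uniform local tameness. In \cite[Theorem 3.3]{EO}, which is the closest predecessor of this paper, Eyral and Oka treated products. They proved that the canonical toric stratification of $V(f)$ is Whitney regular if the tuples $(f^1_t,\ldots,f^p_t)$ are non-degenerate and uniformly locally tame and \emph{all the Newton boundaries are independent of $t$}. For related later work, see \cite{DS,EO3,I}.

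The constancy of the boundaries is not necessary for Whitney equisingularity, even after a change of coordinates (Example \ref{quintic}). Nor can it simply be omitted, as the Brian\c con--Speder family \cite{BS} shows. For isolated singularities, moving boundaries can be handled by combining Teissier's $\mu^*$-criterion \cite{T} with the formulas of Kouchnirenko and Oka \cite{K,O1}; see \cite{LMS} for the $\mu$-constant case. For non-isolated singularities, Gaffney and Gassler \cite{GG} found numbers whose constancy makes the smooth part of $V(f)$ regular over the $t$-axis. Whitney equisingularity also requires control of the singular strata.

Our main result (Theorem \ref{mt}) replaces the constancy hypothesis of \cite{EO} by a condition which is both necessary and sufficient. To a tuple of polyhedra we attach a polynomial $\nu^*$ in one variable, made of mixed covolumes. The condition compares the polynomials $\nu^*$ of finitely many sections and projections of the Newton polyhedra for $t=0$ and for $t\neq0$. When it holds, we obtain an explicit Whitney stratification. For $p=1$, it says that every coordinate projection of the Newton polyhedron has constant $\nu^*$ (Corollary \ref{cor1}). We also prove the converse of the theorem of Eyral and Oka: the canonical toric stratification is regular only if the boundaries are constant (Corollary \ref{cor2}).

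One would like such a criterion for all non-degenerate families, or at least for those with locally tame members. This is impossible. We construct two families of non-degenerate, locally tame polynomials with the same Newton polyhedra, exactly one of which is Whitney equisingular (Theorem \ref{sharp}). On the other hand, tameness plays no role in Thom's strict condition along the $t$-axis, which is equivalent to a single equality of polynomials $\nu^*$ (Theorem \ref{thom}). That equality also forces the Milnor fibrations to be isomorphic (Theorem \ref{milnor}).

The proof in \cite{EO} estimates orders along arcs, using that $\partial f^k/\partial t$ has no monomial below the Newton boundary of $f^k_0$. This fails when the boundary moves, and even the smoothness of the strata in a fixed neighbourhood has to be deduced from the numerical data. We therefore argue differently. Following an idea of Iomdin, L\^e and Massey (see \cite{M}), which was applied to Newton diagrams in \cite{EOR}, we add forms of high degree in order to reach isolated singularities.

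\section{Non-degeneracy, local tameness and Newton numbers}

Write $[n]:=\{1,\ldots,n\}$. For $I\subseteq[n]$, let $\C^I$ and $\R^I$ be the coordinate subspaces spanned by the basis vectors $\mathbf e_i$, $i\in I$, and let $\C^{*I}\subseteq\C^I$ be the open torus. Let $\pi_I\colon\R^n\to\R^{[n]\setminus I}$ be the projection with kernel $\R^I$. The Newton polyhedron of a germ $g$ is denoted by $\Gamma_+(g)$, with $\Gamma_+(0):=\emptyset$, and its face function for a weight vector $\w$ by $g_\w$.

\subsection{Non-degenerate locally tame tuples}\label{s21}

A tuple $G=(g^1,\ldots,g^p)$ of holomorphic functions \emph{has normal crossings} at a point if the members vanishing at that point have linearly independent differentials there. Let $\Sigma(G)$ be the analytic set where this fails.

A tuple of germs $(\C^n,\0)\to(\C,0)$ is \emph{non-degenerate} if, for every positive $\w$, the face functions of its non-zero members have normal crossings on $\C^{*n}$. In the language of \cite{EO}, all sets of non-zero members define non-degenerate complete intersections. This property passes to subtuples and to restrictions to coordinate subspaces. It implies that the non-zero members of $G|_{\C^I}$ have normal crossings on $\C^{*I}$ near the origin (see \cite[Chap.~III, Lemma (2.2) and Chap.~V, Lemma (2.8.2)]{O3}).

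Let the $g^k$ be non-zero polynomials. The \emph{slice} of $G$ at $\uu\in\C^{*I}$ is the tuple of germs $\z'\mapsto g^k(\uu+\z')$ on $(\C^{[n]\setminus I},\0)$, where $k$ runs over the indices with $g^k|_{\C^I}\equiv0$. We call $G$ \emph{locally tame with radius $R$} if, whenever $\emptyset\ne I\subsetneq[n]$, $\uu\in\C^{*I}$ and $|\uu|<R$, the slice at $\uu$ is non-degenerate and its members have the Newton polyhedra $\pi_I\Gamma_+(g^k)$. This restates the definition of \cite{EO}. Indeed, if $\w$ vanishes exactly on $I$, then $g^k_\w(\uu+\z')$ is either identically zero, which both definitions forbid, or is the face function of the $k$th member of the slice.

\subsection{The polynomial $\nu^*$}

Let $P_1,\ldots,P_q\subseteq\R^m_+$ be convenient Newton polyhedra, $1\le q\le m$. Their \emph{mixed Newton number} is
\[
\nu(P_1,\ldots,P_q):=(-1)^{m-q+1}+\sum_{A\subseteq[m]}(-1)^{m-|A|}
\sum_{\substack{a_1+\cdots+a_q=|A|\\ a_i\ge1}}e_A(P_1^{a_1},\ldots,P_q^{a_q}).
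\]
Here $P_i$ is repeated $a_i$ times, and $e_A$ is the mixed covolume of the intersections with $\R^A$, normalized by $e_A(P,\ldots,P)=|A|!\operatorname{vol}(\R^A_+\setminus P)$. A non-degenerate tuple with these polyhedra defines an isolated complete intersection singularity (ICIS) with Milnor number $\nu(P_1,\ldots,P_q)$; see \cite{K,O1}, and also \cite{Ng}.

Now let $\Gamma^1,\ldots,\Gamma^p\subseteq\R^m_+\setminus\{\0\}$ be arbitrary Newton polyhedra, possibly empty. Put $\Delta:=\Gamma_+(z_1+\cdots+z_m)$. For an integer $N\ge1$, let $\Gamma^k[N]$ be the convex hull of $\Gamma^k\cup N\Delta$, and set
\begin{equation}\label{nuN}
\nu_N(\Gamma^1,\ldots,\Gamma^p):=\sum_{\emptyset\ne K\subseteq[p]}\ \sum_{j=0}^{m-|K|}
\nu\big((\Gamma^k[N])_{k\in K},\underbrace{\Delta,\ldots,\Delta}_{j}\big).
\end{equation}
A Minkowski sum of these polyhedra is generated by finitely many points depending affinely on $N$. For large $N$, its boundary has a triangulation of fixed type, so its covolume is a fixed sum of determinants. Hence \eqref{nuN} agrees for large $N$ with a polynomial, which we denote by
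\[
\nu^*(\Gamma^1,\ldots,\Gamma^p)\in\mathbb Q[N].
\]
For the empty tuple, $\nu^*=0$.

\subsection{The numbers $\mu_N$}\label{s23}

For a system $\phi=(\phi_1,\ldots,\phi_q)$ on $(\C^m,\0)$, let $\mathcal I(\phi)$ be the ideal generated by $\phi_1,\ldots,\phi_{q-1}$ and the $q\times q$ Jacobian minors of $\phi$. We use three standard facts (see \cite{L}).
\begin{enumerate}
\item[(M1)] The Milnor number $\mu$ of an ICIS is upper semicontinuous in families. It vanishes if and only if the equations have independent differentials.
\item[(M2)] If $\phi$ and $\phi':=(\phi_1,\ldots,\phi_{q-1})$ define ICIS, then $\mu(\phi)+\mu(\phi')$ is the colength of $\mathcal I(\phi)$ (the L\^e--Greuel formula).
\item[(M3)] In a deformation, a finite colength of $\mathcal I(\phi)$ equals the sum of the colengths at the nearby zeros of the deformed ideal.
\end{enumerate}

Let $G=(g^1,\ldots,g^p)$ be any tuple of germs $(\C^m,\0)\to(\C,0)$. Let $\mathcal C$ be the vector space of all $c=(h^1,\ldots,h^p,\ell^1,\ldots,\ell^m)$, where the $h^k$ are forms of degree $N$ and the $\ell^i$ are linear forms. For $K$ and $j$ as in \eqref{nuN}, consider the system
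\[
\Phi_{K,j}:=\big((g^k+h^k)_{k\in K},\ell^1,\ldots,\ell^j\big).
\]
By Sard's theorem, all these systems define ICIS for almost all $c$. By (M2), their Milnor numbers are constant on a dense Zariski open subset of $\mathcal C$. Let $\mu_N(G)$ be the sum over $(K,j)$ of these generic values. By (M1), each term of $\mu_N(G)$ is upper semicontinuous when $G$ varies in a holomorphic family.

\begin{lemma}\label{munu}
If $G$ is non-degenerate, then $\mu_N(G)=\nu_N(\Gamma_+(g^1),\ldots,\Gamma_+(g^p))$.
\end{lemma}

\begin{proof}
For generic $c$, the functions $g^k+h^k$ and $\ell^i$ have the polyhedra $\Gamma_+(g^k)[N]$ and $\Delta$. It suffices to see that they form a non-degenerate tuple. Consider one of the finitely many tuples of face functions. Each member either is a face function $g^k_\w$, or contains a monomial whose coefficient varies freely with $c$. The members of the first kind have normal crossings on the torus. Divide each of the others by such a monomial, and apply Sard's theorem on the intersections of the zero sets of the first kind. This gives normal crossings for almost all $c$.
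\end{proof}

\section{Whitney equisingularity}

Let $f=f^1\cdots f^p$ be as in the introduction, with $f_0\not\equiv0$, and put $F_t:=(f^1_t,\ldots,f^p_t)$. The parameter $t$ is always small. The family is called \emph{non-degenerate} or \emph{locally tame} if every $F_t$ is so. It is \emph{uniformly locally tame} if one radius works for all $t$. Put
\[
\Gamma^k_t:=\Gamma_+(f^k_t),\qquad K_t(I):=\{k\in[p]\mid f^k_t|_{\C^I}\equiv0\}.
\]
These objects do not depend on $t\ne0$, and the subscript $*$ will denote their value for $t\ne0$. Thus $\Gamma_0^k\subseteq\Gamma^k_*$ and $K_*(I)\subseteq K_0(I)$.

A \emph{frame} is a collection $\E$ of subsets of $[n]$ which contains $\emptyset$ and $[n]$ and is closed under intersection. Let $\bar I$ be the smallest member of $\E$ containing $I$. For $E\in\E$ and $K\subseteq[p]$, put
\[
\C^E_\circ:=\bigcup_{\bar I=E}\C^{*I},\qquad
S^E(K):=\{x\in\C\times\C^E_\circ\mid f^k(x)=0\Leftrightarrow k\in K\}.
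\]
Note that $\C^E_\circ$ is open in $\C^E$. The non-empty sets $S^E(K)$ with $K\ne\emptyset$ form a partition $\mathcal S_\E$ of $V(f)$, and $S^\emptyset([p])$ is the $t$-axis. For the \emph{full} frame, consisting of all subsets, $\mathcal S_\E$ is the canonical toric stratification of \cite{EO}.

For $I\subseteq E\subsetneq J$, define the polynomial
\[
\nu^*_t(I,E,J):=\nu^*\Big(\big((\pi_I\Gamma^k_t)\cap\R^{J\setminus E}\big)_{k\in K_*(E)\setminus K_*(J)}\Big),
\]
computed in $\R^{J\setminus E}$.

\begin{definition}
A frame $\E$ is \emph{balanced} if the following conditions hold for every $I\subseteq[n]$, with $E:=\bar I$.
\begin{enumerate}
\item[(A)] There is an injection $\iota\colon K_0(I)\setminus K_*(E)\to E\setminus I$ such that $\mathbf e_{\iota(k)}\in\pi_I\Gamma_0^k$ for all $k$.
\item[(B)] We have $\nu^*_0(I,E,J)=\nu^*_*(E,E,J)$ for every $J\in\E$ with $E\subsetneq J$.
\end{enumerate}
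\end{definition}

The existence of a balanced frame is a finite condition on the $2p$ polyhedra $\Gamma_0^k$ and $\Gamma_*^k$. We can now state the main theorem.

\begin{theorem}\label{mt}
A non-degenerate, uniformly locally tame family is Whitney equisingular if and only if it has a balanced frame. For every balanced frame $\E$, the partition $\mathcal S_\E$ is a Whitney $(b)$-regular stratification of $V(f)$ near the origin.
\end{theorem}

Theorem \ref{mt} is proved in Section \ref{pmt}. If the Newton boundaries are constant, then the full frame is trivially balanced, and we recover \cite[Theorem 3.3]{EO}. By the first isotopy theorem, the families in Theorem \ref{mt} which have a balanced frame also have constant local ambient topological type.

For a single function, frames can be eliminated. In the next statement, $\nu^*$ is taken to be $0$ for a polyhedron containing the origin.

\begin{corollary}\label{cor1}
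Let $p=1$. A non-degenerate, uniformly locally tame family is Whitney equisingular if and only if $\nu^*(\pi_I\Gamma_+(f_t))$ is independent of $t$ for every $I\subsetneq[n]$.
\end{corollary}

\begin{corollary}\label{cor2}
For a non-degenerate, uniformly locally tame family, the partition given by the full frame is a Whitney stratification if and only if $\Gamma^k_0=\Gamma^k_*$ for all $k$.
\end{corollary}

\begin{example}\label{quintic}
Let $n=3$. Let $f_0$ be a generic linear combination of the monomials of degree $5$ with all exponents at most $3$, except $z_1^3z_2^2$, and put $f_t:=f_0+tz_1^3z_2^2$. Then $V(f_t)$ is the cone over an irreducible quintic with three nodes, at the coordinate points. The family is non-degenerate and uniformly locally tame. For all $t$, the polynomial $\nu^*(\pi_I\Gamma_+(f_t))$ equals $3N+69$, $2$ or $0$ according as $|I|=0$, $1$ or $2$. So Corollary \ref{cor1} applies.

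The theorem of \cite{EO} does not apply in any coordinates, even ones depending on $t$. Indeed, $f_t$ is irreducible, and by Lemma \ref{match} below its three singular lines would have to be the new axes. The linear part of the coordinate change could then only permute and rescale the variables, and a vertex would still disappear at $t=0$.
\end{example}

The ``only if'' part of Theorem \ref{mt} will be proved for all non-degenerate, locally tame families. In the ``if'' part, uniformity cannot be dropped, and no other condition on the polyhedra can restore the equivalence.

\begin{theorem}\label{sharp}
There are two non-degenerate, locally tame families, with $p=1$ and $n=8$, which have the same member $f_0$ and the same Newton polyhedron for each $t$, and exactly one of which is Whitney equisingular.
\end{theorem}

\section{Thom's $w_f$ condition}

Let $g$ be holomorphic on an open subset of a vector space, and let $S\subseteq V(g)$ be a submanifold. Thom's strict condition $w_g$ holds along $S$ at $x\in S$ if there is a constant $C$ such that
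\[
\big|dg(x')|_{T_{x''}S}\big|\le C\,|x'-x''|\,|dg(x')|
\]
for all $x'$ and all $x''\in S$ near $x$. It implies Thom's condition $a_g$.

\begin{theorem}[Parusi\'nski \cite{P}; Brian\c con--Maisonobe--Merle \cite{BMM}]\label{bmm}
If $g$ is nowhere locally zero, then $w_g$ holds along every stratum of every Whitney stratification of $V(g)$.
\end{theorem}

In particular, the stratifications of Theorem \ref{mt} satisfy $w_f$ and $a_f$. Our main tool is the next proposition, which involves no non-degeneracy. For $p=1$, it is closely related to the results of Gaffney and Gassler \cite[\S6]{GG}.

\begin{proposition}\label{key}
Let $G=(g^1,\ldots,g^p)$ be a tuple of non-zero holomorphic germs at the origin of $\C^d\times\C^m$, with coordinates $(\y,\z)$, vanishing on $Y:=\{\z=\0\}$. Put $g:=g^1\cdots g^p$ and $G_\y:=G(\y,\cdot)$. The following are equivalent.
\begin{enumerate}
\item Condition $w_g$ holds along $Y$ at the origin; that is, $|d_\y g|\le C|\z|\,|d_\z g|$ near the origin for some $C$.
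\item There is a constant $C$ such that, near the origin and for all $\lambda\in\C^p$,
\[
\Big|\sum_k\lambda_kd_\y g^k\Big|\le C\Big(|\z|\,\Big|\sum_k\lambda_kd_\z g^k\Big|+\sum_k|\lambda_kg^k|\Big).
\]
\item For every $N\geq1$, the function $\y\mapsto\mu_N(G_\y)$ is constant near $\0$.
\item For infinitely many $N$, this function is constant near $\0$.
\end{enumerate}
\end{proposition}

In (3) and (4), the neighbourhood may depend on $N$. The proof, in Section \ref{pkey}, is independent of Sections \ref{pmt}--\ref{psharp}. Together with Lemma \ref{munu}, the proposition immediately gives the following result.

\begin{theorem}\label{thom}
For a non-degenerate family, $w_f$ holds along the $t$-axis at the origin if and only if
\begin{equation}\label{one}
\nu^*(\Gamma_0^1,\ldots,\Gamma^p_0)=\nu^*(\Gamma_*^1,\ldots,\Gamma^p_*).
\end{equation}
\end{theorem}

\section{Milnor fibrations}

Following Oka, we call $r>0$ a \emph{uniform stable radius} if there is $\tau>0$ with the following property. For every $\varepsilon\in(0,r]$ there is $\delta>0$ such that, for $|t|\le\tau$ and $0<|\eta|\le\delta$, the fibre $f_t^{-1}(\eta)$ is smooth in the ball of radius $r$ and transverse to all spheres about $\0$ with radius in $[\varepsilon,r]$.

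\begin{theorem}\label{milnor}
A non-degenerate family satisfying \eqref{one} has a uniform stable radius. Consequently, the Milnor fibrations of its members at $\0$ are isomorphic.
\end{theorem}

For constant Newton boundaries, the isomorphism is due to Eyral and Oka \cite{EO,EO3}. The remaining sections contain the proofs.

\section{Proof of Theorem \ref{mt}}\label{pmt}

\subsection{Plan of the proof}

For $E\subsetneq J$, let $G^{E,J}$ be the tuple of restrictions to $\C\times\C^J$ of the $f^k$ with $k\in K_*(E)\setminus K_*(J)$. We regard it as a family of tuples on $(\C^{J\setminus E},\0)$, parametrized by $\y=(t,\uu)\in\C\times\C^E$. Suppose that $\uu\in\C^{*I}$, $I\subseteq E$, lies within a radius of tameness of $F_t$. Then $G^{E,J}_\y$ is the restriction to $\C^{J\setminus E}$ of part of the slice of $F_t$ at $\uu$. So Lemma \ref{munu} gives
\begin{equation}\label{slice}
\mu_N\big(G^{E,J}_{(t,\uu)}\big)=\nu^*_t(I,E,J)(N)\qquad\text{for large }N.
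\end{equation}

We consider two kinds of bad sets. For $J\neq\emptyset$, put
\[
\Sigma^J:=\Sigma(G^{\emptyset,J})\subseteq\C\times\C^J,
\]
with differentials taken in all the variables, including $t$. Let $B^{E,J}\subseteq\C\times\C^E$ be the closed set of points at which $G^{E,J}$ fails the conditions of Proposition \ref{key}. (For an empty tuple, these sets are empty.) After three lemmas, we show in \S\ref{suff} that a balanced frame confines the bad sets to smaller members of the frame, and that this gives regularity. In \S\ref{nec}, we show that the bad sets are unions of strata of any given Whitney stratification, and we deduce (A) and (B).

\subsection{Three lemmas}

For $A\subseteq\C\times\C^n$, let $A_t$ be its fibre over $t$. For $I\subseteq E$, let $\mathrm A_t(I,E)$ be the statement that there is an injection $\iota\colon K_t(I)\setminus K_*(E)\to E\setminus I$ with $\mathbf e_{\iota(k)}\in\pi_I\Gamma^k_t$. Clearly $\mathrm A_0(I,E)$ implies $\mathrm A_*(I,E)$.

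\begin{lemma}\label{match}
Let $F_t$ be non-degenerate and locally tame, let $I\subseteq E$, and let $\uu\in\C^{*I}$ be small. Then $(f_t^k|_{\C^E})_{k\notin K_*(E)}$ has normal crossings at $\uu$ if and only if $\mathrm A_t(I,E)$ holds.
\end{lemma}

\begin{proof}
The functions with $k\notin K_t(I)$ that vanish at $\uu$ have independent differentials on $\C^I$ (see \S\ref{s21}). The differentials of the functions with $k\in L:=K_t(I)\setminus K_*(E)$ vanish on $\C^I$. So normal crossings at $\uu$ means that the germs $\varphi^k(\z'):=f^k_t(\uu+\z')$, $k\in L$, on $\C^{E\setminus I}$ have independent linear parts. These germs form a non-degenerate tuple, and $z_i$ occurs in $\varphi^k$ if and only if $\mathbf e_i\in\pi_I\Gamma^k_t$.

If the linear parts are independent, a non-zero term of a non-zero maximal minor gives $\iota$. Conversely, suppose that $\iota$ exists and the linear parts are dependent. They then have a common zero $v\in\C^{*A}$ with $\emptyset\ne A\subseteq\iota(L)$. The $|A|$ germs $\varphi^k|_{\C^A}$ with $\iota(k)\in A$ have non-zero linear parts, which are their face functions for the weight $(1,\ldots,1)$. These $|A|$ forms in $|A|$ variables vanish at $v$, so they are dependent. This contradicts non-degeneracy.
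\end{proof}

\begin{lemma}\label{nosplit}
Let $G$ satisfy condition \textup{(2)} of Proposition \ref{key}, with $d=1$ and $\y=t$. Then, near the origin, $\Sigma(G)_t=\Sigma(G_t)$ for all $t$. Moreover, every irreducible component of the germ $\Sigma(G)$ contains the $t$-axis.
\end{lemma}

\begin{proof}
By (2), a relation $\sum\lambda_kd_\z g^k=0$ among members vanishing at a point implies $\sum\lambda_kdg^k=0$. This proves the first assertion.

Let $Z$ be a component of $\Sigma(G)$. We claim that, at the points $x=(t,\z)$ of a dense subset of $Z$, every covector $\xi=(\xi_t,\xi_\z)$ annihilating $T_xZ$ satisfies
\begin{equation}\label{conormal}
|\xi_t|\le C|\z|\,|\xi_\z|.
\end{equation}
Choose a minimal $K$ such that the $g^k$, $k\in K$, vanish on $Z$ and have dependent differentials along $Z$. Fix $l\in K$. Near a general point $x\in Z$, the $g^k$ with $k\in K\setminus\{l\}$ have independent differentials and define a manifold $M$, while $Z$ is smooth and equal to $\Sigma(G)$. Near $x$, the critical set of $\varphi:=g^l|_M$ lies in $V(\varphi)$, so it equals $Z$.

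By (2), it suffices to write $\xi$ as a limit of covectors $\sum_{k\in K}\lambda_kdg^k(x')$ with $x'\in M$, $x'\to x$ and $\lambda_l\varphi(x')\to0$. If $\xi$ annihilates $T_xM$, take $x'=x$ and $\lambda_l=0$. Otherwise $Z\neq M$, and we choose coordinates $(a,b)$ on $M$, centred at $x$, with $Z=\{b=0\}$. As $x$ is general, Theorem \ref{bmm} gives $|d_a\varphi|=O(|b|\,|d_b\varphi|)$. So the map $b\mapsto d_b\varphi(0,b)$ has an isolated zero and is therefore open. Hence there are points $x'=(0,b)\to x$ and scalars $\lambda_l$ with $\lambda_ld\varphi(x')\to\xi|_{T_xM}$. The \L ojasiewicz gradient inequality gives $\lambda_l\varphi(x')\to0$. Adding suitable combinations of the other $dg^k(x')$, we obtain the limit $\xi$. This proves the claim.

Taking $\xi=dt$, we see that $Z\not\subseteq\{t=0\}$, so $e:=\dim Z\ge1$. Suppose that $Z$ meets the $t$-axis only at the origin. The exceptional divisor of the normalized blow-up of $(z_1,\ldots,z_m)$ on $Z$ is then finite over $\mathbb P^{m-1}$. After renumbering the $z_i$, we find near a general point of it coordinates $(s,\zeta_2,\ldots,\zeta_e)$ and an integer $b>0$ such that
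\[
z_1=s^b,\qquad z_i=z_1\zeta_i\quad(2\le i\le e),\qquad|\z|=O(|z_1|),\qquad t|_{s=0}=0.
\]
For $s\ne0$, we have $dt=\sum_{i\le e}\beta_i\,dz_i$ on $Z$, where
\[
z_1\beta_1=\frac sb\frac{\partial t}{\partial s}-\sum_{i\ge2}\zeta_i\frac{\partial t}{\partial\zeta_i},\qquad
z_1\beta_i=\frac{\partial t}{\partial\zeta_i}\quad(i\ge2).
\]
All these expressions tend to $0$ with $s$. Thus $\xi=dt-\sum\beta_i\,dz_i$ violates \eqref{conormal} on an open subset of $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{fibres}
Let $A$ and $A'$ be analytic germs at the origin of $\C\times\C^n$. If every component of $A$ contains the $t$-axis and $(A_t,\0)\subseteq(A'_t,\0)$ for all small $t\ne0$, then $A\subseteq A'$.
\end{lemma}

\begin{proof}
If $Z$ is a component of $A$, then $Z_t$ has dimension $\dim Z-1$ at $\0$. If $Z\not\subseteq A'$, then the fibres of $Z\cap A'$ over small $t\neq0$ are empty or have dimension at most $\dim Z-2$. This contradicts the hypothesis.
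\end{proof}

\subsection{A balanced frame gives a Whitney stratification}\label{suff}

Let $\E$ be balanced. We work in a neighbourhood of the origin lying within the uniform radius of tameness.

\smallskip\noindent\emph{First step: for $E\subsetneq J$ in $\E$, the set $B^{E,J}$ misses $\C\times\C^E_\circ$.}
If $\bar I=E$, then \eqref{slice} and semicontinuity give, for large $N$,
\[
\nu^*_*(E,E,J)(N)\le\nu^*_*(I,E,J)(N)\le\nu^*_0(I,E,J)(N).
\]
By (B), these are equalities. So $\mu_N(G^{E,J}_\y)$ is constant on the open set $\C\times\C^E_\circ$ for large $N$, which is condition (4) of Proposition \ref{key}.

\smallskip\noindent\emph{Second step: for $\emptyset\ne J\in\E$, the set $\Sigma^J$ misses $\C\times\C^J_\circ$ near the origin.}
By the first step with $E=\emptyset$, Lemma \ref{nosplit} applies to $G^{\emptyset,J}$. So all components of $\Sigma^J$ contain the $t$-axis. By (A) and Lemma \ref{match}, each germ $(\Sigma^J_t,\0)$ lies in the algebraic set $\C^J\setminus\C^J_\circ$. Lemma \ref{fibres} gives the assertion. In particular, all the sets $S^J(K)$ are smooth.

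\smallskip\noindent\emph{Third step: regularity.}
Let $x\in S:=S^E(K)$ lie in the closure of $S':=S^J(L)$. Then $E\subseteq J$ and $L\subseteq K$. We work inside $\C\times\C^J$ and put $Y:=\C\times\C^E$. A conormal vector of $S'$ at a point $x'$ near $x$ has the form $\xi=\xi'+\xi''$, where
\[
\xi'=\sum_{k\in(L\cap K_*(E))\setminus K_*(J)}\lambda'_k\,df^k(x'),\qquad
\xi''=\sum_{k\in L\setminus K_*(E)}\lambda''_k\,df^k(x').
\]
All these $f^k$ vanish at $x'$. By the first step and Proposition \ref{key}(2),
\begin{equation}\label{est}
\big|\xi'|_Y\big|\le C\operatorname{dist}(x',Y)\,|\xi'|.
\end{equation}
(If $E=J$, then $\xi'=0$.) By the second step, the $df^k(x)|_Y$ with $k\in L\setminus K_*(E)$ are independent. Therefore
\[
|\lambda''|=O\big(\big|\xi''|_Y\big|\big)=O(|\xi|)+o(|\xi'|)\qquad\text{as }x'\to x.
\]
Since $|\xi'|\le|\xi|+O(|\lambda''|)$, it follows that $|\xi'|+|\lambda''|=O(|\xi|)$.

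Let $x''\in S$ be near $x$, and let $v\in T_{x''}S$ be a unit vector. By \eqref{est}, $\xi'(v)=O(|x'-x''|\,|\xi'|)$. Since $df^k(x'')(v)=0$ for $k\in L$, we also have $\xi''(v)=O(|x'-x''|\,|\lambda''|)$. Thus $\xi(v)=O(|x'-x''|\,|\xi|)$. This is Verdier's condition $(w)$, which implies $(b)$-regularity for analytic strata \cite{V}.

\subsection{A Whitney stratification gives a balanced frame}\label{nec}

Here the family need only be non-degenerate and locally tame. Let $\mathcal W$ be a Whitney stratification of a neighbourhood of the origin of $\C\times\C^n$ in which $V(f)$ is a union of strata and the $t$-axis is a stratum. If the family is Whitney equisingular, we obtain one by adding the complement of $V(f)$ as a stratum.

Restrict $\mathcal W$ to a small ball and split the strata into connected components. The frontier condition then holds \cite[Chap.~II]{GWPL}, and the closure of each stratum defines an irreducible germ at the origin. Call a closed union of strata \emph{saturated}. Such a set is analytic, and
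\begin{equation}\label{sat}
\text{its irreducible components are saturated and contain the $t$-axis.}
\end{equation}
In particular, each $V(f^k)$ is saturated. The collection
\[
\E:=\E(\mathcal W):=\{J\subseteq[n]\mid\C\times\C^J\text{ is saturated}\}
\]
is a frame. We shall prove that it is balanced.

\begin{lemma}\label{bad}
For $E\subsetneq J$ in $\E$, the sets $\Sigma^J$ and $B^{E,J}$ are saturated. They are proper subsets of $\C\times\C^J$ and $\C\times\C^E$, respectively.
\end{lemma}

\begin{proof}
Put $M:=\C\times\C^J$. For $\emptyset\neq L\subseteq[p]\setminus K_*(J)$, let $g_L:=\prod_{k\in L}f^k|_M$. At a common zero $x\in M$ of these factors, let $m^L_N(x)$ be the number $\mu_N$ of the tuple of germs $\zeta\mapsto f^k(x+\zeta)$, $k\in L$, on $(M,0)$. Let $S$ be a submanifold of common zeros, and apply Proposition \ref{key} to this family of tuples, parametrized by $x\in S$. Condition (1) becomes the definition of $w_{g_L}$ along $S$. So $w_{g_L}$ holds along $S$ at $x$ if and only if each $m^L_N|_S$ is constant near $x$. By Theorem \ref{bmm}, $m^L_N$ is therefore constant on every stratum on which it is defined.

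On a stratum $S\subseteq M$, the set $L$ of indices $k\notin K_*(J)$ with $f^k(x)=0$ does not depend on $x$. If $L=\emptyset$, then $S$ misses $\Sigma^J$; this is the case for the open stratum of $M$. If $|L|>\dim M$, then $S\subseteq\Sigma^J$. Otherwise, by (M1), a point $x\in S$ belongs to $\Sigma^J$ if and only if $m^L_2(x)>0$. This proves the assertions about $\Sigma^J$.

Now take $L:=K_*(E)\setminus K_*(J)$, which we may assume non-empty, and $Y:=\C\times\C^E$. Let $a_N$ be the value of $m^L_N$ on the dense stratum of $Y$. By semicontinuity, $m^L_N|_Y$ is constant near $x$ if and only if $m^L_N(x)=a_N$. By the first paragraph with $S=Y$, the closed set $B^{E,J}$ consists of the points where $m^L_N\ne a_N$ for some $N$. It is thus a union of strata which misses the dense one.
\end{proof}

We shall use the following observation twice. Let $E\in\E$ and let $A\subsetneq\C\times\C^E$ be saturated. Suppose that, for $t\ne0$, the germ $(A_t,\0)$ is the germ of a union $Q$ of tori $\C^{*I}$ which does not depend on $t$. Then
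\begin{equation}\label{miss}
A\cap(\C\times\C^E_\circ)=\emptyset\quad\text{near the origin.}
\end{equation}
Indeed, $Q$ is closed, so it is a union of coordinate subspaces. By \eqref{sat} and Lemma \ref{fibres}, applied in both directions, $A=\C\times Q$. By \eqref{sat} again, the components of $A$ have the form $\C\times\C^{E'}$ with $E'\in\E$ and $E'\subsetneq E$.

\smallskip\noindent\emph{Condition \textup{(A)}.}
It is empty for $E=\emptyset$, so let $\emptyset\ne E\in\E$. By Lemma \ref{bad}, $B^{\emptyset,E}=\emptyset$. Lemmas \ref{nosplit} and \ref{match} then show that, for every $t$, the germ $(\Sigma^E_t,\0)$ is the union of the $\C^{*I}$, $I\subseteq E$, for which $\mathrm A_t(I,E)$ fails. So \eqref{miss} applies to $\Sigma^E$. Taking $t=0$, we get $\mathrm A_0(I,E)$ whenever $\bar I=E$.

\smallskip\noindent\emph{Condition \textup{(B)}.}
Let $E\subsetneq J$ be in $\E$. The complement of $B^{E,J}$ in $\C\times\C^E$ is connected and dense, so $\mu_N(G^{E,J}_\y)$ is constant on it. Evaluating at a general point of $\{t\}\times\C^{*E}$ close to the axis, with $t\ne0$, we find that this constant is $\nu^*_*(E,E,J)(N)$ for large $N$. By semicontinuity and Proposition \ref{key}, $\y\notin B^{E,J}$ if and only if $\mu_N(G_\y^{E,J})$ takes this value for all large $N$. By \eqref{slice}, for every $t$, the germ $(B^{E,J}_t,\0)$ is therefore the union of the $\C^{*I}$, $I\subseteq E$, with
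\[
\nu^*_t(I,E,J)\ne\nu^*_*(E,E,J).
\]
So \eqref{miss} applies to $B^{E,J}$, and taking $t=0$ gives (B). Theorem \ref{mt} is proved.

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

\subsection{Proof of Corollary \ref{cor1}}

By Lemma \ref{munu} and (M1), $\nu^*(\pi_I\Gamma_+(f_t))$ is non-zero if and only if $f_t$ vanishes to order at least $2$ along $\C^I$.

Suppose that these polynomials are independent of $t$. The sets $I$ for which they are non-zero form, together with $\emptyset$, a collection $\E'$ closed under taking subsets. Put $\E:=\E'\cup\{[n]\}$. If $I\in\E'$, then $\bar I=I$ and (A) is empty, while (B) is the hypothesis for $J=[n]$ and is trivial for the other $J$. If $I\notin\E'$, then $\bar I=[n]$, (B) is empty, and (A) holds because $f_0$ has order at most $1$ along $\C^I$. So $\E$ is balanced.

Conversely, let $\E$ be balanced, let $I\subsetneq[n]$, and put $E:=\bar I$. If $K_*(E)=\emptyset$, then (A) shows that every $f_t$ has order at most $1$ along $\C^I$, so the polynomial is always $0$. Otherwise $\C\times\C^{*I}$ lies in a single stratum of $\mathcal S_\E$. By Theorem \ref{bmm}, $w_f$ holds along it, and Proposition \ref{key} and \eqref{slice} give the constancy.

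\subsection{Proof of Corollary \ref{cor2}}

Only the necessity remains to be proved. Add to the given stratification the sets $S^J(\emptyset)$. They miss $V(f)$, and each is open in a linear space containing all strata that meet its closure. So we obtain a Whitney stratification $\mathcal W$ for which $\E(\mathcal W)$ is the full frame. By \S\ref{nec}, this frame is balanced.

Fix $k$ and a large $N$. By (B) with $I=E=\emptyset$ and the semicontinuity of each term of $\mu_N$, the number $\nu(\Gamma^k_t[N]\cap\R^J)$ is independent of $t$ for every $J\ne\emptyset$. (This is trivial if $k\in K_*(J)$.) By inclusion--exclusion, the sum of these numbers over $J$ is $n!\operatorname{vol}(\R^n_+\setminus\Gamma^k_t[N])-1$. As $\Gamma^k_0[N]\subseteq\Gamma^k_*[N]$, these two polyhedra coincide. Letting $N\to\infty$, we see that every positive weight has the same minimum on $\Gamma_0^k$ and on $\Gamma^k_*$. Hence $\Gamma^k_0=\Gamma^k_*$.

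\section{Proof of Theorem \ref{sharp}}\label{psharp}

We modify the example of Brian\c con and Speder \cite{BS} so that regularity fails only in codimension $2$. In the variables $X=(x_0,x_1,x_2,y_0,y_1,y_2,z)$, put
\[
g_{a,b}:=z^3+\sum_{i=0}^2\big(x_i^9+x_iy_i^4+y_i^5\big)+aM_1+bM_2,\qquad M_j:=zy_0^2y_j.
\]
Fix generic $\alpha,\beta\in\C^*$. For $\kappa\in\{1,2\}$, consider the family
\[
f_t(X,u):=g_{a,b}(X),\qquad a:=\alpha u(u-t),\quad b:=\beta u(u-\kappa t).
\]
Neither $f_0$ nor the Newton polyhedra depend on $\kappa$.

\subsection{Non-degeneracy and local tameness}

A face function of $g_{0,0}$ is a sum of monomials and binomials in separate variables, none of which has a critical point in the torus. So $g_{0,0}$ is non-degenerate. By Sard's theorem, as in Lemma \ref{munu}, it remains so when monomials with generic coefficients are added. This applies to $f_0$. It also applies to $f_t$ for $t\ne0$, because the monomials $u^2M_j$ lie on no compact face and the factor $-t$ can be absorbed in $u$. For the same reason, $g_{a,b}$ is non-degenerate for $(a,b)$ outside an algebraic curve $D\supseteq\{ab=0\}$.

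The only non-zero coordinate subspace on which $f_t$ vanishes is the $u$-axis, and the slices along it are the $g_{a,b}$. For fixed $t$, the curve $u\mapsto(a,b)$ is tangent at the origin to $(\alpha,\beta)$ or $(\alpha,2\beta)$. By genericity, these directions are not tangent to $D$. So the curve avoids $D$ for small $u\ne0$, and $f_t$ is locally tame.

\subsection{The family with $\kappa=2$ is Whitney equisingular}

Give $x_i,y_i,z$ the weights $1,2,3$, and put $\rho:=\max_i\{|x_i|,|y_i|^{1/2},|z|^{1/3}\}$. Apart from the terms $y_i^5$, of degree $10$, the polynomial $g:=g_{a,b}$ is weighted homogeneous of degree $9$. Its part of degree $9$ has an isolated critical point for $a=b=0$. Hence there is $c>0$ such that
\begin{equation}\label{grad}
|d_Xg|\ge c\rho^8\qquad\text{for all small }X,a,b.
\end{equation}
So $\Sigma(f)$ is the plane $Y:=\{X=0\}$, with coordinates $(t,u)$. Moreover, $|\partial f/\partial t|=O(|u|\rho^9)$, so $w_f$ holds along the $t$-axis. These facts hold for both values of $\kappa$.

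For $j=1,2$, we have
\[
aM_j=y_j\frac{\partial g}{\partial y_1}-4x_1y_1^3y_j-5y_1^4y_j.
\]
The last two terms are $O(|X|\rho^8)$. There is a similar identity for $bM_j$, using $\partial g/\partial y_2$. By \eqref{grad},
\[
(|a|+|b|)(|M_1|+|M_2|)=O(|X|\,|d_Xg|).
\]
Thus $w_f$ holds along $Y$ wherever $(a,b)\ne(0,0)$. For $\kappa=2$, this is the case at every point of $Y$ off the $t$-axis. So the stratification of $V(f)$ by $V(f)\setminus Y$, $Y\cap\{u\neq0\}$ and the $t$-axis satisfies Verdier's condition $(w)$, and is Whitney regular.

\subsection{The family with $\kappa=1$ is not Whitney equisingular}

Near a point of $Y$ with $u=t\ne0$, use $u$ and $v:=u(u-t)$ as coordinates on $Y$. Keep $u$ fixed and consider the arc
\[
v=-3s^2/\alpha,\qquad x_0=x_1=x_2=y_2=0,\qquad y_0=y_1=s^4,\qquad z=s^7.
\]
Along it, $\partial f/\partial z=0$, and the other components of $d_Xf$ are $O(s^{16})$. Hence $|X|\,|d_Xf|=O(s^{20})$, whereas $\partial f/\partial v=\alpha s^{19}$. So $w_f$ fails along $Y$ on the whole line $\{u=t\}$.

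Suppose that the family is Whitney equisingular, and use the notation of \S\ref{nec}. By Lemma \ref{bad}, $Y=\Sigma^{[8]}$ is saturated. Write $Y=\C\times\C^E$. By the same lemma, $B^{E,[8]}$ is a proper saturated subset of $Y$. The line $\{u=t\}$ is then one of its irreducible components, which contradicts \eqref{sat}.

\section{Proof of Proposition \ref{key}}\label{pkey}

We need a standard complex version of Whitney's wing lemma.

\begin{lemma}\label{wing}
Let $A$ be a nowhere dense analytic subset of an analytic set $X$, and let $T\subseteq A$ be a non-empty submanifold. There are a non-empty open set $T'\subseteq T$, a disc $\mathbb D$ about $0$, and a holomorphic map $\gamma\colon\mathbb D\times T'\to X$ such that $\gamma(0,c)=c$ and $\gamma(s,c)\notin A$ for $s\ne0$.
\end{lemma}

\begin{proof}
We may assume that $T$ is closed and connected. In the normalized blow-up of $T$, some component of the exceptional divisor maps onto $T$. At a general point of this component, the blow-up is smooth, and the component is smooth, is submersive over $T$, and coincides with the preimage of $A$. Take a local section over $T$ and move it along a transverse coordinate.
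\end{proof}

\subsection{Proof of $(1)\Rightarrow(2)$}

We use a relative version of a space introduced by Kashiwara and Kawai \cite{KK}; see also \cite{BMM2}. Put $\tilde g^k(\y,r,\zeta):=g^k(\y,r\zeta)$ and $\tilde g:=\prod\tilde g^k$, where $r\in\C$ and $\zeta\in\C^m$. Let $W^\circ$ be the manifold of all $(\y,\zeta,\eta,\theta,r,a)$ with $a\in\C^p$, $\tilde g\ne0$ and
\[
\eta=\sum_ka_k\,d_\y\log\tilde g^k,\qquad\theta=\sum_ka_k\,d_\zeta\log\tilde g^k.
\]
Its closure $W$ is analytic of pure dimension $d+m+1+p$, and $W\setminus W^\circ=W\cap\{\tilde g=0\}$. Put $\omega:=\sum\eta_i\,dy_i+\sum\theta_i\,d\zeta_i$ and $\sigma:=\sum\theta_i\zeta_i$. On $W^\circ$, the chain rule gives
\begin{equation}\label{forms}
\sum_ka_k\,d\log\tilde g^k=\omega+\sigma\,\frac{dr}r.
\end{equation}

Let $T$ be a submanifold of the fibre over $0$ of the map $(r,a)\colon W\to\C^{1+p}$. Apply Lemma \ref{wing} with $A=W\setminus W^\circ$. Along $\gamma$, the functions $r$ and $\tilde g^k$ are units times positive powers of $s$, and the $a_k$ are divisible by $s$. So the left side of \eqref{forms} is holomorphic and pulls back to zero on $\{s=0\}$. Taking residues, we see that $\sigma$ is divisible by $s$. Hence $\sigma\,dr/r$ also pulls back to zero, and $\omega|_{T'}=0$. Thus $T'$ is isotropic in $T^*\C^{d+m}$. It follows that the fibre has dimension at most $d+m$. By Remmert's open mapping theorem, $(r,a)$ is open near every point of this fibre.

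Suppose that (2) fails. Then there is a sequence of points $(\y,\z)\to0$ with $g\ne0$, together with vectors $\lambda$, for which the left side of (2) equals $1$ and the bracket on the right tends to $0$. Put $r:=|\z|$, $\zeta:=\z/r$ and $a_k:=\lambda_kg^k$. A subsequence of the corresponding points of $W^\circ$ converges to a point $P\in W$ with
\[
\y=\0,\quad|\zeta|=1,\quad|\eta|=1,\quad\theta=0,\quad r=0,\quad a=0.
\]
By openness, $P$ is a limit of points of $W$ with $r\ne0$ and $a_1=\cdots=a_p\ne0$. Such points lie in $W^\circ$. Otherwise, along an arc through such a point given by Lemma \ref{wing}, the left side of \eqref{forms} would have residue $a_1\ord\tilde g\ne0$, while the right side would be holomorphic. At these points, therefore, $\eta=a_1d_\y\log\tilde g$ and $\theta=a_1d_\zeta\log\tilde g$, and (1) gives $|\eta|\le C|\zeta|\,|\theta|$. This is false at $P$, a contradiction.

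\subsection{Proof of $(2)\Rightarrow(3)$}

Fix $N$, and let $\phi=(\phi_1,\ldots,\phi_q)$ be one of the systems $\Phi_{K,j}$ of \S\ref{s23}, viewed as a function of $(\y,\z,c)$. Thus
\[
\phi_i=g_i(\y,\z)+h_i(\z),\qquad h_i=\sum_{|\alpha|=N_i}c_{i,\alpha}\z^\alpha,
\]
where either $g_i$ is a member of $G$ and $N_i=N$, or $g_i=0$ and $N_i=1$. Let $D$ be the closure of the set of zeros of $\mathcal I(\phi)$ with $\z\ne\0$, the minors being taken with respect to $\z$. We claim that $D$ does not contain $\{(\0,\0)\}\times\mathcal C$.

Suppose that it does. After a reparametrization, Lemma \ref{wing} gives a map $\gamma(s,c)=(\y(s,c),\z(s,c),c)$ into $D$, with $\y(0,c)=\0$, $\z(0,c)=\0$ and $\z\not\equiv\0$. Choose a non-zero vector $\lambda$ of holomorphic functions of $(s,c)$ with $\sum\lambda_id_\z\phi_i=0$ along $\gamma$. Put $v:=\phi_q\circ\gamma$ and $\eta:=\sum\lambda_id_\y g_i$. Since $\phi_i\circ\gamma=0$ for $i<q$, differentiation gives
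\begin{equation}\label{gen}
\lambda_q\,dv=\eta(d\y)+\sum_{i,\alpha}\lambda_i\z^\alpha\,dc_{i,\alpha}.
\end{equation}
Let $\ord$ be the order of vanishing along $\{s=0\}$. Let $o<\infty$ be the least of the orders of $\lambda_qv$ and of the $\lambda_i\z^\alpha$ with $|\alpha|=N_i$. Along $\gamma$, we have
\[
\sum\lambda_id_\z g_i=-\sum\lambda_id_\z h_i,\qquad g_i=-h_i\quad(i<q),\qquad g_q=v-h_q.
\]
So (2) gives $\ord\eta\ge o$. The derivatives $\partial\y/\partial c_{i,\alpha}$ vanish for $s=0$, and differentiation in $c$ does not lower orders. The coefficient of $dc_{i,\alpha}$ in \eqref{gen} therefore gives
\[
\ord(\lambda_i\z^\alpha)\ge\min\{\ord(\lambda_qv),\,o+1\}.
\]
It follows that $\ord(\lambda_qv)=o$. Since $v(0,c)=0$, we get $\ord(\lambda_q\,\partial v/\partial s)=o-1$. But the coefficient of $ds$ in \eqref{gen} shows that this order is at least $\ord\eta\ge o$. This contradiction proves the claim.

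Choose $c_0$ generic for $G_{\0}$ and such that $(\0,\0,c_0)\notin D$ for all the systems $\Phi_{K,j}$. Near this point, the ideals $\mathcal I(\Phi_{K,j})$ have no zero with $\z\ne\0$. By (M3), their colengths at $\z=\0$ are constant for $(\y,c)$ near $(\0,c_0)$. By (M2) and induction on the number of equations, so are the Milnor numbers. This proves (3).

\subsection{Proof of $(4)\Rightarrow(1)$}

Since $(3)\Rightarrow(4)$ is trivial, this will finish the proof. We use the following theorem, due to Teissier \cite{T} for hypersurfaces and to Gaffney \cite{G} in general (see also \cite[Theorem (6.4)]{GK}). \emph{Let $X\supseteq Y$ be a family of ICIS $(X_\y,\0)$ of positive dimension. If the Milnor numbers of $X_\y$ and of all its generic linear sections are independent of $\y$, then $X\setminus Y$ is smooth and Whitney regular over $Y$.}

Take $N$ as in (4) and $c_0=(h^1,\ldots,h^p,\ell^1,\ldots,\ell^m)$ generic for $G_{\0}$. By semicontinuity, each term of $\mu_N(G_\y)$ is constant. For $(\y,c)$ near $(\0,c_0)$, the Milnor number of $\Phi_{K,j}$ is at least its generic value for $G_\y$ and at most its value at $(\0,c_0)$. So it is constant too.

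Put $\phi^k:=g^k+h^k$ and $X_K:=\bigcap_{k\in K}V(\phi^k)$. If $|K|=m$, the fibres of $X_K$ have constant length at $\z=\0$, so $X_K=Y$ as a set. If $|K|<m$, then (M2) and (M3) show that the $d\phi^k$, $k\in K$, are independent on $X_K\setminus Y$, and this manifold is regular over $Y$ by the theorem just quoted. Hence $Y$ and the normal crossing strata off $Y$ form a Whitney stratification of the zero set of $g_N:=\prod\phi^k$. By Theorem \ref{bmm}, $g_N$ satisfies (1).

Suppose that $g$ does not. By the valuative criterion for integral dependence, there is a holomorphic arc through the origin along which
\[
\ord d_\y g<\ord\z+\ord d_\z g.
\]
Since $g_N-g\in(z_1,\ldots,z_m)^N$, the same inequality holds for $g_N$ as soon as $N>\ord d_\y g$. This is a contradiction.

\section{Proof of Theorem \ref{milnor}}

By Theorem \ref{thom}, $|\partial f/\partial t|\le C|\z|\,|d_\z f|$ near the origin. There, $df\ne0$ off $V(f)$, and hence $d_\z f\ne0$ off $V(f)$. This gives the smoothness of the fibres.

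Let $\Lambda$ be the part over $V(f)$ of the closure of $\{(x,\lambda\,df(x))\mid f(x)\ne0,\ \lambda\in\C\}$. It is analytic, and its covectors satisfy $|\xi_t|\le C|\z|\,|\xi_\z|$. Fix any Whitney stratification of $V(f)$. By Theorem \ref{bmm}, these covectors annihilate the tangent spaces of the strata.

We claim that, over a neighbourhood of the origin, $\Lambda$ has no point with $\z\ne\0$ and $\xi_\z=\sum\bar z_i\,dz_i$. Otherwise, the curve selection lemma gives a real analytic arc $(x(s),\xi(s))$ with $x(0)=0$ which, for $s>0$, consists of such points and lies over one stratum. From $\xi(dx/ds)=0$, we get
\[
\Big|\frac d{ds}|\z|^2\Big|\le2\,\Big|\xi_t\,\frac{dt}{ds}\Big|=O(|\z|^2).
\]
This is impossible for a non-zero analytic function $|\z|^2$ vanishing at $s=0$.

Choose $\tau$ and $r$ so that $\{|t|\le\tau,\ |\z|\le r\}$ lies in this neighbourhood. Suppose that no $\delta$ works for some $\varepsilon$. Then there are points $x_j$ with $|t|\le\tau$, $\varepsilon\le|\z|\le r$ and $0\ne f(x_j)\to0$, and scalars $\lambda_j$, such that $\lambda_jd_\z f=\sum\bar z_i\,dz_i$ at $x_j$. The numbers $\lambda_j\,\partial f/\partial t(x_j)$ are bounded. So a subsequence of $(x_j,\lambda_jdf(x_j))$ converges to a point excluded by the claim. Hence $r$ is a uniform stable radius. By \cite[Lemma 2]{O82}, the members of a family with a uniform stable radius have isomorphic Milnor fibrations.

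\end{document}
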